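\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ten}[1]{\underline{\mathbf{#1}}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rot}{(\m R_\alpha,\m R_\beta,\m R_\gamma)}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf\Large A parameter count explains why\\[1mm]
rank-1 deflation can raise tensor rank}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Removing a best rank-1 approximation from a nonzero matrix lowers
its rank. Stegeman and Comon found that the same step, applied to a generic
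real $2\times2\times2$ tensor, leaves a tensor of rank 3 on the boundary of
the rank-2 set. Their proof uses resultants and computer algebra, and a later
approach uses the duality of projective varieties. In this paper, we give an
elementary proof of less than a page. After three plane rotations, four
entries of the residual are zero. The residual is then an explicit transform
of the required canonical form, unless a fifth entry is zero as well. In that
case the original tensor depends on only seven parameters. The same method
covers all symmetric tensors whose two slabs do not commute.
\end{abstract}

\section{Introduction}

A real $2\times2\times2$ tensor $\ten X$ is an array of eight numbers
$X_{ijk}$. We display it as $[\m X_1\,|\,\m X_2]$, where the slab $\m X_k$ has
$X_{ijk}$ in row $i$ and column $j$. Following \cite{SC}, we write $\ten X$,
$\m S$ and $\m x$ for tensors, matrices and vectors, respectively. The
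standard basis of $\R^2$ is $\e_1,\e_2$. Three $2\times2$ matrices act on a
tensor by the multilinear transformation
\begin{equation}
\bigl((\m S,\m T,\m U)\cdot\ten X\bigr)_{ijk}
=\sum_{pqr}S_{ip}\,T_{jq}\,U_{kr}\,X_{pqr}\,,
\end{equation}
which takes the outer product $\m x\otimes\m y\otimes\m z$ to
$\m{Sx}\otimes\m{Ty}\otimes\m{Uz}$. The {\em orbit} of $\ten X$ is the set of
its transforms by invertible matrices. The {\em rank} of $\ten X$ is the least
number of outer products that add up to $\ten X$. It is constant on each
orbit.

For matrices, low-rank approximations can be built by deflation, that is, by
removing one best rank-1 approximation after another. For tensors this
procedure is known to fail; see \cite[section 7]{KR}. Stegeman and Comon
\cite[theorem 4.1]{SC} determined what happens in the smallest case. For
almost all $2\times2\times2$ tensors, one deflation step ends in the orbit
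$D_3$ of
\begin{equation}
\label{eq-W}
\ten W=\e_2\otimes\e_1\otimes\e_1+\e_1\otimes\e_2\otimes\e_1
+\e_1\otimes\e_1\otimes\e_2
=\left[\begin{array}{cc|cc}0&1&1&0\\1&0&0&0\end{array}\right].
\end{equation}
The tensors in $D_3$ have rank 3, whereas rank 2 occurs on a set of positive
volume \cite[section 7]{DSL}. So deflation can raise the rank. The analogue
for symmetric tensors is \cite[theorem 7.1]{SC}.

In this paper, we prove both theorems from the definitions. We rotate the
bases until the approximation has a single nonzero entry. Optimality forces
the residual to vanish in that position and in the three adjacent ones. If
three specified remaining entries are nonzero, triangular matrices take
$\ten W$ to the residual. If one of them is zero, the original tensor is
described by three angles and four entries, and seven parameters cannot fill
a set of positive volume in $\R^8$.

We know of two earlier routes to the theorem. The proof in \cite{SC} obtains
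the stationary points from resultants of degree 8, compares these resultants
by symbolic computation, and ends with the classification of orbits in
\cite{DSL}. The second route is Euclidean distance duality
\cite[theorem 5.2 and corollary 8.3]{DHOST}, which applies to tensors of any
size. It shows at once that the residual has hyperdeterminant zero. However,
so do some tensors of ranks 0, 1 and 2. To reach $D_3$, one needs the residual
to be a smooth point of the dual variety, which the duality theorem obtains
from biduality, and one must then identify the real smooth points with $D_3$.
Our proof needs no resultants, no duality, no classification of orbits and no
hyperdeterminant. For complex binary forms, related rank increases are derived
from apolarity in \cite{OST}.

The tools that we combine are not new. The zero pattern in rotated bases is
the real form of the generalized Schmidt decomposition of Carteret, Higuchi
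and Sudbery \cite[theorem 1]{CHS}. Dimension counts for tensors with special
residuals or special singular vectors appear in \cite{HT} \cite{RSZ}. Kong and
Jiang \cite{KJ} study deflation of $p\times p\times2$ tensors through a
special form under orthonormal transformations, and settle a conjecture from
the conference version of \cite{SC}. We have seen only the abstract of
\cite{KJ} and cannot compare it with our argument in detail. In particular, we
claim no priority for Lemma~\ref{lem-rot} or Proposition~\ref{p-orbits}.

The plan of the paper is as follows. Section 2 derives the zero pattern, and
Section 3 gives a criterion for membership of $D_3$. Section 4 contains the
main theorem and two supplements. Symmetric tensors are treated in Section 5,
and Section 6 is a discussion. The complete proof of the main theorem consists
of Lemma~\ref{lem-rot}, Lemma~\ref{lem-D3} and the two paragraphs after
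Theorem~\ref{t-1}. The appendices concern the supplements only.

\section{Best rank-1 approximation in rotated bases}

A best rank-1 approximation of $\ten X$ is an outer product
$\ten Y=\m x\otimes\m y\otimes\m z$ that minimizes
\begin{equation}
\label{eq-crit}
\|\ten X-\ten Y\|^2=\sum_{ijk}(X_{ijk}-Y_{ijk})^2\,.
\end{equation}
It exists because the outer products form a closed set, but it need not be
unique. We write
\begin{equation}
\m R_\theta=\left[\begin{array}{cc}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{array}\right],\qquad
\ten N(a,b,c,d,\lambda)=
\left[\begin{array}{cc|cc}d&b&c&0\\a&0&0&\lambda\end{array}\right].
\end{equation}

\begin{lem}
\label{lem-rot}
If $\ten Y$ is a best rank-$1$ approximation of $\ten X$, then there are real
numbers $\alpha,\beta,\gamma,a,b,c,d,\lambda$ such that
\begin{align}
\ten X&=\rot\cdot\ten N(a,b,c,d,\lambda)\,,\label{eq-X}\\
\ten X-\ten Y&=\rot\cdot\ten N(a,b,c,d,0)\,.\label{eq-Z}
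\end{align}
\end{lem}

\pf Every vector in $\R^2$ is a multiple of some $\m R_\theta\e_2$. Hence,
$\ten Y=\rot\cdot(\lambda\,\e_2\otimes\e_2\otimes\e_2)$ for suitable
$\alpha,\beta,\gamma,\lambda$. Rotations preserve distances and outer
products, so we may undo them and assume that
$\ten Y=\lambda\,\e_2\otimes\e_2\otimes\e_2$.

If we change any one of the entries $Y_{122},Y_{212},Y_{221},Y_{222}$, we
still have an outer product. For instance, setting $Y_{122}=t$ gives
$(t\,\e_1+\lambda\,\e_2)\otimes\e_2\otimes\e_2$. No such change can decrease
(\ref{eq-crit}), so $\ten X$ agrees with $\ten Y$ in these four positions.
That is, $X_{122}=X_{212}=X_{221}=0$ and $X_{222}=\lambda$. \ep

\section{The orbit $D_3$ of $2\times2\times2$ tensors}

Recall that $D_3$ is the orbit of $\ten W$ in (\ref{eq-W}). The {\em symmetric
orbit} $D_3$ consists of the tensors $(\m S,\m S,\m S)\cdot\ten W$ with $\m S$
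invertible. One identity gives a criterion for both.

\begin{lem}
\label{lem-D3}
If $abc\neq0$, then $\ten N(a,b,c,d,0)$ is in orbit $D_3$. If also $a=b=c$,
then it is in the symmetric orbit $D_3$.
\end{lem}

\pf Let $\m A_t$ be the matrix with $\m A_t\e_1=\e_1$ and
$\m A_t\e_2=(d/3)\,\e_1+t\,\e_2$. Its determinant is $t$. Transforming the
three terms of (\ref{eq-W}) gives
$(\m A_a,\m A_b,\m A_c)\cdot\ten W=\ten N(a,b,c,d,0)$. \ep

\noindent The rest of this section recalls what membership of $D_3$ means. The
facts are standard \cite[sections 5 and 7]{DSL} and are not used in the proofs
of Theorems~\ref{t-1} and~\ref{t-2}.

The {\em multilinear rank} lists the dimensions spanned by the vectors of a
tensor in each of its three directions. The {\em symmetric rank} is defined
like the rank, with terms $\m y\otimes\m y\otimes\m y$. The {\em
hyperdeterminant} $\Delta(\ten X)$ is the discriminant of the quadratic form
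$\det(s\,\m X_1+t\,\m X_2)$. Slab $k$ of $(\m S,\m T,\m U)\cdot\ten X$ equals
\begin{equation}
\label{eq-slab}
\m S\,(U_{k1}\m X_1+U_{k2}\m X_2)\,\m T^T,
\end{equation}
so this transformation multiplies $\Delta$ by
$(\det\m S\,\det\m T\,\det\m U)^2$. For $\ten N=\ten N(a,b,c,d,\lambda)$ we
have
\begin{equation}
\label{eq-delta}
\det(s\,\m N_1+t\,\m N_2)=-ab\,s^2+\lambda d\,st+\lambda c\,t^2,\qquad
\Delta(\ten N)=\lambda^2d^2+4\lambda abc\,.
\end{equation}
The sets $\Delta>0$ and $\Delta<0$ are the orbits called $G_2$ and $G_3$ in
\cite{DSL}, of rank 2 and rank 3.

\begin{lem}
\label{lem-rank}
A tensor in orbit $D_3$ has rank $3$, multilinear rank $(2,2,2)$ and
$\Delta=0$. It is a limit of rank-$2$ tensors with $\Delta>0$, and of
rank-$3$ tensors with $\Delta<0$. In the symmetric orbit $D_3$, the same holds
with symmetric tensors and symmetric ranks.
\end{lem}

\pf By invariance it suffices to treat $\ten W$. Let
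$\ten W(\tau)=\ten N(1,1,1,0,\tau)$, so that $\ten W=\ten W(0)$. By
(\ref{eq-delta}), its quadratic form is $\tau t^2-s^2$ and $\Delta=4\tau$. It
is symmetric and has linearly independent slabs. Hence, its multilinear rank
is $(2,2,2)$ and its rank is at least 2. For $\epsilon>0$ we have
\begin{equation}
2\epsilon\,\ten W(\epsilon^2)=(\e_1+\epsilon\,\e_2)^{\otimes3}
-(\e_1-\epsilon\,\e_2)^{\otimes3},\qquad
\ten W(\tau)=\ten W(1)+(\tau-1)\,\e_2^{\otimes3}.
\end{equation}
Real coefficients can be absorbed into cubes, so the symmetric rank is at most
2 for $\tau>0$ and at most 3 for all $\tau$. If $\ten W(\tau)$ has rank 2,
then the span of its slabs has a basis of two rank-1 matrices. The form
$\tau t^2-s^2$ then vanishes on two distinct lines, which requires $\tau>0$.
Thus rank and symmetric rank are both 2 for $\tau>0$ and both 3 for
$\tau\le0$. Letting $\tau\to0$ from either side gives the two limits. \ep

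\section{Rank-1 deflation of $2\times2\times2$ tensors}

We now prove \cite[theorem 4.1]{SC}. As in \cite{SC}, a statement holds for
generic tensors, or for almost all tensors, when its exceptions have Lebesgue
measure zero.

\begin{thm}
\label{t-1}
For almost all $\ten X\in\R^{2\times2\times2}$, every best rank-$1$
approximation $\ten Y$ of $\ten X$ leaves a residual $\ten X-\ten Y$ in orbit
$D_3$.
\end{thm}

\pf Let $\mathcal E$ be the set of all tensors
$\rot\cdot\ten N(a,b,c,d,\lambda)$ with $abc=0$. If $\ten X\notin\mathcal E$,
then $abc\neq0$ in Lemma~\ref{lem-rot}, and $\ten X-\ten Y$ is in orbit $D_3$
by (\ref{eq-Z}) and Lemma~\ref{lem-D3}.

Setting one of $a,b,c$ to zero leaves seven parameters, so $\mathcal E$ is the
union of the images of three smooth maps $\R^7\to\R^8$. Such an image has
measure zero. Indeed, on each unit cube the map is Lipschitz, so the image of
the cube is covered by $n^7$ balls of radius $O(1/n)$, whose total volume
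$O(1/n)$ tends to zero. \ep

\noindent By Lemma~\ref{lem-rank}, the residual has rank 3 and lies on the
common boundary of the rank-2 and rank-3 sets. So deflation raises the rank of
almost every tensor in $G_2$, and preserves the rank of almost every tensor in
$G_3$.

The theorem also holds when ``generic'' is read in the algebraic sense. For
each of the three maps above, the eight coordinate functions are algebraic
over the field generated by three cosines and four entries. They therefore
satisfy a nonzero polynomial relation, and $\mathcal E$ lies in a proper
algebraic subset of $\R^8$.

The result is expressed in \cite{SC} through eigenvalues as well. The next
corollary recovers that version and identifies the eigenvalue. Its proof is in
Appendix A.

\begin{cor}
\label{c-eig}
For almost all $\ten X$ and every best rank-$1$ approximation
$\ten Y=\m x\otimes\m y\otimes\m z$, both slabs of $\ten Z=\ten X-\ten Y$ are
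nonsingular, and $\m Z_2\m Z_1^{-1}$ has the double eigenvalue $-z_1/z_2$ with
a one-dimensional eigenspace.
\end{cor}

\begin{exa}
{\rm The two random tensors in \cite[appendix A]{SC} have optimal vectors
$\m z=(1,-1.08855)^T$ and $\m z=(1,-0.598339)^T$. Corollary~\ref{c-eig} gives
the double eigenvalues $0.9187$ and $1.6713$. The values found numerically in
\cite{SC} are $0.9185$ and $1.6712$.}\ep
\end{exa}

\noindent For tensors of rank 3, formula (\ref{eq-delta}) gives more. Part
$(i)$ below accounts for the absence of exceptions in $G_3$ reported in
\cite[section 4]{SC}, and part $(ii)$ is \cite[conjecture 4.5]{SC}. The proof
is in Appendix B.

\begin{propos}
\label{p-orbits}
Every best rank-$1$ approximation of $\ten X$ leaves a residual in orbit $D_3$
\begin{itemize}
\item[$(i)$] for all $\ten X$ in orbit $G_3$;
\item[$(ii)$] for all $\ten X$ in the $7$-dimensional orbit $D_3$, apart from
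a set of $7$-dimensional Hausdorff measure zero.
\end{itemize}
\end{propos}

\section{Rank-1 deflation of symmetric $2\times2\times2$ tensors}

A tensor is symmetric when $X_{ijk}$ does not depend on the order of the
indices. Such tensors form a 4-dimensional space, to which ``almost all'' now
refers. A best symmetric rank-1 approximation is a tensor
$\ten Y=\m y\otimes\m y\otimes\m y$ that minimizes
\begin{equation}
\label{eq-critsym}
\|\ten X-\ten Y\|^2=\|\ten X\|^2-2\,p(\m y)+\|\m y\|^6,\qquad
p(\m y)=\sum_{ijk}X_{ijk}\,y_iy_jy_k\,.
\end{equation}
The following is \cite[theorem 7.1]{SC}, with an explicit genericity
condition.

\begin{thm}
\label{t-2}
Suppose that $\ten X$ is symmetric and $\m X_1\m X_2\neq\m X_2\m X_1$, as is
the case for almost all symmetric tensors. Then every best symmetric rank-$1$
approximation $\ten Y$ leaves a residual $\ten X-\ten Y$ in the symmetric
orbit $D_3$.
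\end{thm}

\pf Since $\ten X$ is symmetric and nonzero, the cubic form $p$ is positive
along some ray. Small vectors on that ray do better than $\m 0$ in
(\ref{eq-critsym}). Hence, the minimizer is $\m y=\eta\,\m S\e_2$ for some
rotation $\m S$ and some $\eta\neq0$. In the rotated basis, the two partial
derivatives of (\ref{eq-critsym}) at $\eta\,\e_2$ are $-6\eta^2X_{122}$ and
$6\eta^2(\eta^3-X_{222})$. Both vanish. With $\lambda=\eta^3$, symmetry now
gives, in the original basis,
\begin{equation}
\label{eq-sym}
\ten X=(\m S,\m S,\m S)\cdot\ten N(a,a,a,d,\lambda)\,,\qquad
\ten X-\ten Y=(\m S,\m S,\m S)\cdot\ten N(a,a,a,d,0)\,.
\end{equation}
If $a=0$, then the slabs
$\m X_k=\m S\,{\rm diag}(dS_{k1},\lambda S_{k2})\,\m S^T$ commute. Therefore
$a\neq0$, and Lemma~\ref{lem-D3} applies. Finally, the slabs commute only on
the quadric $X_{111}X_{122}+X_{112}X_{222}=X_{112}^2+X_{122}^2$, which has
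measure zero. \ep

\noindent By Lemma~\ref{lem-rank}, the residual has symmetric rank 3 and is a
limit of tensors of symmetric rank 2. Corollary~\ref{c-eig} carries over with
$\m z=\m y$; see Appendix A.

\section{Discussion}

We have derived the theorems of Stegeman and Comon from the representation
(\ref{eq-X}). It describes the eight entries of a tensor by three angles and
five coefficients. There is no parameter to spare, so for a generic tensor
none of the coefficients can be zero. Deflation deletes $\lambda$ and keeps
$a$, $b$ and $c$, and these three place the residual in $D_3$. For a
$2\times2$ matrix the same count gives two angles and two singular values, and
deleting one of them leaves rank 1.

The argument never locates the best approximation, nor does it use uniqueness.
When $\ten Y\neq\ten 0$, the proof of Lemma~\ref{lem-rot} alters only one of
the vectors $\m x,\m y,\m z$ at a time, and (\ref{eq-crit}) is convex in each
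of them separately. Hence, Theorem~\ref{t-1} holds, with the same set
$\mathcal E$, for every real stationary point with $\ten Y\neq\ten 0$. This
recovers the conclusion about stationary points in \cite[appendix A]{SC}.

Lemma~\ref{lem-D3} is particular to the size $2\times2\times2$, and we have
not addressed the conjecture on $p\times p\times2$ tensors in
\cite[section 8]{SC}. For larger tensors, see \cite{KJ} \cite{DHOST}
\cite{HT}.

\appendix
\section*{Appendix A: Proof of Corollary~\ref{c-eig}}
\refstepcounter{section}

We add to $\mathcal E$ the tensors (\ref{eq-X}) in which $\gamma$ is a
multiple of $\pi/2$. Fixing $\gamma$ leaves seven parameters, so the enlarged
set still has measure zero. Outside it, $abc\cos\gamma\sin\gamma\neq0$. From
(\ref{eq-Z}), (\ref{eq-slab}) and (\ref{eq-delta}) we obtain
\begin{equation}
\det(s\,\m Z_1+t\,\m Z_2)=-ab\,(s\cos\gamma+t\sin\gamma)^2 .
\end{equation}
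Thus both slabs are nonsingular, and $\m Z_2\m Z_1^{-1}$ has the double
eigenvalue $\tan\gamma$. This equals $-z_1/z_2$, because $\m z$ is a nonzero
multiple of $\m R_\gamma\e_2=(-\sin\gamma,\cos\gamma)^T$. (Here
$\ten Y\neq\ten 0$, since keeping one nonzero entry of $\ten X$ gives a better
approximation than $\ten 0$.) A two-dimensional eigenspace would mean
$\m Z_2=(\tan\gamma)\,\m Z_1$, contrary to the multilinear rank in
Lemma~\ref{lem-rank}.

For symmetric tensors we use (\ref{eq-sym}) with $\m S=\m R_\gamma$. Fixing
$\gamma$ confines $\ten X$ to a 3-dimensional subspace, and the rest is
unchanged. \ep

\section*{Appendix B: Proof of Proposition~\ref{p-orbits}}
\refstepcounter{section}

Suppose that $\ten X-\ten Y$ is not in orbit $D_3$. Then $abc=0$ in
(\ref{eq-X}), and (\ref{eq-delta}) gives
\begin{equation}
\label{eq-square}
\Delta(\ten X)=\lambda^2d^2\ge0\,.
\end{equation}
This proves $(i)$. If $\ten X$ is in orbit $D_3$, then $\Delta(\ten X)=0$,
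while $\lambda\neq0$ because $\ten Y\neq\ten 0$ as in Appendix A. Hence $d=0$
by (\ref{eq-square}). The exceptions in $D_3$ therefore lie in the images of
three smooth maps $\R^6\to\R^8$. The image of a unit cube is covered by $n^6$
balls of radius $O(1/n)$, so its 7-dimensional Hausdorff measure is zero.

It remains to confirm the dimension of $D_3$. As an orbit of a Lie group,
$D_3$ is an immersed manifold. Its tangent space at $\ten W$ is spanned by the
transforms of $\ten W$ in which one of $\m S,\m T,\m U$ equals $\e_i\e_j^T$
and the other two equal the identity. With
$\ten E_{ijk}=\e_i\otimes\e_j\otimes\e_k$, this is the span of $\ten E_{111}$,
$\ten E_{211}$, $\ten E_{121}$, $\ten E_{112}$ and the three pairwise sums of
$\ten E_{122}$, $\ten E_{212}$, $\ten E_{221}$. These seven tensors are
linearly independent, which proves $(ii)$. \ep

\end{document}
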